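\documentclass[12pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[hmargin=3cm,vmargin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{enumitem}
\setlist[enumerate,1]{label={\textnormal{(\roman*)}},topsep=0.5ex}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\DontPrintSemicolon
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\size}{\operatorname{size}}
\newcommand{\Conf}{\mathcal{C}}

\title{Scheduling on Ordered Unrelated Machines:\\ The Threshold Is $4/3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Unrelated machines are ordered if they can be listed so that
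  no job runs faster on a later machine than on an earlier one.
  We study makespan minimization on such machines.
  Hassidim, Kaplan, and Tuval asked in 2012 whether the order allows
  a better approximation than in the general case,
  where the best known guarantee is~$2$.

  We determine the approximability of the problem.
  There is a $(\frac43+\epsilon)$-approximate algorithm for every $\epsilon>0$,
  and every guarantee below~$\frac43$ is NP-hard to achieve.
  If the machines form $w$ ordered chains, for any fixed $w\ge2$,
  the threshold is~$\frac32$.
  The lower bound also rules out a PTAS for monotone moldable jobs
  on machines of different speeds.

  Our algorithms compress groups of machines,
  a step that resembles the compression of single jobs by Jansen and Land.
  Either compression frees enough machines to pay for rounding a linear program,
  or the schedule is so rigid that its big jobs can be placed directly.
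\end{abstract}

\section{Introduction}

In scheduling on unrelated machines we are given $n$ jobs, $m$ machines,
and a processing time $p_{ij}>0$ for each machine~$i$ and job~$j$.
A schedule assigns every job to one machine.
The load of a machine is the total processing time of its jobs,
and the largest load, the \emph{makespan}, is to be minimized.
An algorithm is $c$-approximate if its makespan never exceeds
$c$ times the optimum.

Real machines are often comparable.
More memory, a larger cache, or more cores may help one job a lot
and another one not at all, but they do not slow a job down.
We call a sequence of machines a \emph{chain} if $p_{ij}\le p_{i'j}$
for all jobs~$j$ whenever $i$ precedes~$i'$,
and we write $i\preceq i'$ if $i$ precedes or equals~$i'$.
The machines are \emph{ordered} if they form a single chain~\cite{HKT}.
In heterogeneous computing this is the standard class of
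\emph{consistent} processing time matrices~\cite{Braun}.

More generally, an instance has \emph{width} at most~$w$
if its machines can be partitioned into $w$ chains,
for example one chain of CPUs and one of GPUs.
A partition into the fewest chains can be found by bipartite matching,
so we assume that it is given.

\paragraph*{Previous Results}

For arbitrary unrelated machines, Lenstra, Shmoys, and Tardos~\cite{LST}
gave a $2$-approximate algorithm and showed that
guarantees below~$\frac32$ are NP-hard to achieve.
The same lower bound holds for matrices of rank three~\cite{MPR};
the study of low rank was begun in~\cite{BKTW}.

Several subclasses of ordered machines have a
polynomial time approximation scheme (PTAS).
Among them are uniformly related machines~\cite{HS88},
inclusive processing sets~\cite{OLL},
and a hierarchical model with speeds~\cite{EL}.
Jansen and Maack~\cite{JM} gave an efficient PTAS
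for a constant number of families of uniformly related machines,
which is a subclass of the instances of constant width.

Hassidim, Kaplan, and Tuval~\cite{HKT} introduced the ordered problem
in their work on cache partitioning.
They noted that it is NP-hard because it contains related machines,
and they left open whether it can be approximated better than the general problem.
We know of no later progress:
the best guarantee was that of the general problem,
and a PTAS had not been excluded.

A closely connected problem concerns monotone moldable jobs,
which may use several machines at once.
On identical machines it has a PTAS, as Jansen and Land~\cite{JL} showed.
Fotakis, Matuschke, and Papadigenopoulos~\cite{FMP}
gave a $3$-approximate algorithm for machines of different speeds.
Their inapproximability result needs speeds that depend on the job.

\paragraph*{Our Contribution}

We find the approximation threshold for every constant width,
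see Table~\ref{tbl:results}.
Section~\ref{sec:hardness} contains the lower bounds.

\begin{theorem}
  \label{thm:hardness}
  It is NP-complete to decide whether an ordered instance with
  processing times in $\{1,2,3,4\}$ has a schedule of makespan at most~$3$,
  and whether an instance of width at most two with
  processing times in $\{1,2,3\}$ has a schedule of makespan at most~$2$.
  Hence guarantees below $\frac43$ and $\frac32$, respectively,
  are NP-hard to achieve.
\end{theorem}

\begin{corollary}
  \label{cor:moldable}
  For monotone moldable jobs on machines with job-independent speeds,
  every constant guarantee below~$\frac43$ is NP-hard to achieve,
  even if all speedup functions are concave.
\end{corollary}

In Section~\ref{sec:chains} we develop our method and match the second bound.

\begin{theorem}
  \label{thm:chains}
  For every fixed $w$ and $\epsilon>0$ there is a polynomial time
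  $(\frac32+\epsilon)$-approximate algorithm for instances of width at most~$w$.
\end{theorem}

Section~\ref{sec:ordered} refines the method to our main result,
which answers the question of~\cite{HKT}.

\begin{theorem}
  \label{thm:ordered}
  For every fixed $\epsilon>0$ there is a polynomial time
  $(\frac43+\epsilon)$-approximate algorithm for ordered unrelated machines.
\end{theorem}

\begin{table}
  \caption{Approximability by width. The lower bounds assume $\mathrm{P}\ne\mathrm{NP}$.}
  \label{tbl:results}
  \centering
  \begin{tabular}{lccc}
    \toprule
    Width & Previous guarantee & New guarantee & New lower bound\\
    \midrule
    $1$ & $2$ & $4/3+\epsilon$ & $4/3$\\
    fixed $w\ge2$ & $2$ & $3/2+\epsilon$ & $3/2$\\
    \bottomrule
  \end{tabular}
\end{table}

One step of the algorithms resembles the \emph{compression} due to Jansen and Land~\cite{JL}.
They let a moldable job run somewhat longer on fewer processors,
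and they spend the freed processors on rounding errors.
In effect they obtain resource augmentation from the instance itself.
Our jobs use one machine each, and we compress groups of machines:
the contents of the group run somewhat longer on fewer machines.
In a chain, a freed machine can stand in for any later one.
A constant number of freed machines therefore pays for rounding
everything behind them.
In front of them almost no machine is compressible,
and this leaves just one shape for the big jobs of a machine
when we aim for~$\frac32$, and two shapes when we aim for~$\frac43$.

We also use dual approximation~\cite{HS87},
the rounding of Shmoys and Tardos~\cite{ST},
and the fact that monotone inequalities have a greatest integer solution~\cite{HN}.
Rounding cumulative sums along an order of the machines
is familiar from interval restrictions, see~\cite{MPR}.
The choice between two shapes resembles the choice between the two shelves of
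Mouni\'e, Rapine, and Trystram~\cite{MRT}.

\section{NP-Hardness of Approximation}
\label{sec:hardness}

We prove both parts of Theorem~\ref{thm:hardness} by one reduction
from \textsc{3-Sat}.
Let $T\in\{2,3\}$ be the target makespan.
We will use one chain if $T=3$ and two chains if $T=2$.

The logic of literals and clauses is the usual one
in reductions to makespan problems, see e.g.~\cite{EKS},
and so is the idea of leaving no idle time.
The difficulty is that a job which fits on some machine
also fits on all earlier ones.
We use weights to make such moves wasteful.

\subsection{Weights and Options}

The machines are grouped into \emph{rows}.
Each machine~$i$ has a weight $y_i>0$ that depends only on its row.
A chain lists its rows in order of strictly decreasing weight.
Each job~$j$ has a weight~$\pi_j$ and some \emph{options}.
An option is a pair $(t,i)$ with $t\in\{1,\dots,T\}$ and $t\,y_i=\pi_j$.

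We let $p_{ij}$ be the least~$t$ such that $j$ has an option $(t,i')$
with $i\preceq i'$, and $p_{ij}=T+1$ if there is no such option.
These times do not decrease along a chain.
The weights are not part of the resulting instance.

\begin{lemma}
  \label{lem:tight}
  Let $\sum_j\pi_j=T\sum_i y_i$.
  In a schedule of makespan at most~$T$, every machine has load exactly~$T$.
  Moreover, if job~$j$ runs on machine~$i$,
  then $j$ has an option $(p_{ij},i')$ with $i\preceq i'$
  and $i'$ in the row of~$i$.
\end{lemma}

\begin{proof}
  If $j$ runs on~$i$, then $p_{ij}\le T$.
  So $j$ has an option $(p_{ij},i')$ with $i\preceq i'$,
  and $p_{ij}y_i\ge p_{ij}y_{i'}=\pi_j$.
  Summing over all jobs gives
  \[
    T\sum_i y_i\;\ge\;\sum_i y_i\cdot\operatorname{load}(i)
    \;\ge\;\sum_j\pi_j\;=\;T\sum_i y_i .
  \]
  Hence all of these inequalities are tight.
\end{proof}

\subsection{The Construction}

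Number all literals (two per variable) and all clauses of the formula
by $1,\dots,N-1$. We call these numbers, and also~$N$, \emph{positions}.
We form a list of \emph{switches}, each with two \emph{ends}.
The list starts with one switch for each variable~$x$,
whose ends are at the positions of $x$ and~$\neg x$.
It continues with one switch for each occurrence of a literal in a clause,
whose ends are at the positions of the literal and of the clause.

In a switch of the second kind the end at the literal is \emph{negative}.
All other ends are \emph{positive}.
Number the ends $0,\dots,G-1$ in list order,
so that the ends $g$ and $g+1$ form a switch when $g$ is even.
Let $k_g$ be the position of end~$g$.

\paragraph*{Main Rows}

The first chain contains rows $R_0,\dots,R_G$.
Row~$R_g$ has weight~$2^{-g}$ and consists of $N$ consecutive \emph{blocks}
of two machines.
A \emph{main job} has a stage $g\in\{-1,\dots,G\}$ and a position~$k$.
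Its weight is~$2^{-g}$, and its options are
\begin{itemize}
  \item time~$1$ on the last machine of block~$k$ of~$R_g$, if $g\ge0$, and
  \item time~$2$ on the last machine of block~$k$ of~$R_{g+1}$, if $g<G$.
\end{itemize}
We start with $c_g$ jobs of stage~$g$ at each position,
where $c_{-1}=1$, $c_G=2T-2$, and $c_g=2T-1$ otherwise.
Since $2^{-(g-1)}+(2T-2)2^{-g}=2T\,2^{-g}$, we have
\begin{equation}
  \label{eq:balance}
  \sum_{g=-1}^{G}c_g2^{-g}=2T\sum_{g=0}^{G}2^{-g}.
\end{equation}
We then make two kinds of changes.
\begin{enumerate}
  \item For each clause position~$k$,
    one job of stage~$G$ moves from position $k+1$ to position~$k$.
  \item For each end~$g$ we delete one job of stage~$g$,
    at position~$k_g$ if the end is positive
    and at position $k_g+1$ if it is negative.
    We add two main jobs of stage~$g$:
    an \emph{early} job~$e_g$ at position~$k_g$
    and a \emph{late} job~$l_g$ at position $k_g+1$.
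\end{enumerate}

\paragraph*{Auxiliary Rows}

Consider the switch with ends $g$ and $g+1$, and let $P=2^{-g}$.

If $T=2$, we add a row $a_1,a_2$ of weight~$P/2$ to the second chain.
The jobs $e_g,l_g,e_{g+1},l_{g+1}$ get the additional options
$(2,a_1)$, $(2,a_2)$, $(1,a_1)$, $(1,a_2)$, respectively.
We add one \emph{auxiliary job} of weight~$P/2$ with the option $(1,a_2)$.

If $T=3$, we insert a row $a_1,a_2$ of weight~$P/3$
and a row $b_1,b_2$ of weight~$P/6$ into the first chain.
The jobs $e_g,l_g,e_{g+1},l_{g+1}$ get the additional options
$(3,a_1)$, $(3,a_2)$, $(3,b_1)$, $(3,b_2)$, respectively.
We add four auxiliary jobs:
\begin{itemize}
  \item for $u=1,2$, a job~$f_u$ of weight~$P/3$ with the options $(1,a_u)$ and $(2,b_u)$,
  \item a job~$d_a$ of weight~$2P/3$ with the option $(2,a_2)$,
  \item a job~$d_b$ of weight~$P/6$ with the option $(1,b_2)$.
\end{itemize}

In both cases the rows of a chain have distinct weights.
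The switch increases the total machine weight by~$P$.
It increases the total job weight by $P+P/2$ plus the weight of its auxiliary jobs,
which makes $2P$ for $T=2$ and $3P$ for $T=3$.
Together with~\eqref{eq:balance} this shows that Lemma~\ref{lem:tight} applies.

\begin{lemma}
  \label{lem:switch}
  In a schedule of makespan at most~$T$,
  the auxiliary rows of a switch process exactly one of $e_g,l_g$
  and exactly one of $e_{g+1},l_{g+1}$,
  and they do not process both $e_g$ and~$e_{g+1}$.
  Conversely, they can process the auxiliary jobs within time~$T$
  together with either $\{e_g,l_{g+1}\}$ or $\{l_g,e_{g+1}\}$.
\end{lemma}

\begin{proof}
  By Lemma~\ref{lem:tight}, an auxiliary row has total load~$2T$
  and processes only jobs that have an option in it.

  Let $T=2$. The auxiliary job leaves a load of~$3$.
  This must come from one of $e_g,l_g$ and one of $e_{g+1},l_{g+1}$.
  In this row $e_g$ and $e_{g+1}$ can only use~$a_1$, where they do not fit together.
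  For the converse, put $e_g$ alone on~$a_1$, or $l_g$ alone on~$a_2$,
  and put the two remaining jobs on the other machine.

  Let $T=3$. In the row $a_1,a_2$ the job~$d_a$ leaves a load of~$4$.
  This must come from one of $e_g,l_g$ and one of $f_1,f_2$.
  In the row $b_1,b_2$ the job~$d_b$ and the other job~$f_u$ leave a load of~$3$,
  which comes from one of $e_{g+1},l_{g+1}$.
  If both early jobs were used, they would fill $a_1$ and~$b_1$
  and leave no machine for~$f_1$.
  For the converse, give the machines $a_1,a_2,b_1,b_2$ the sets
  \[
    \{e_g\},\ \{d_a,f_2\},\ \{d_b,f_1\},\ \{l_{g+1}\}
    \quad\text{or}\quad
    \{d_a,f_1\},\ \{l_g\},\ \{e_{g+1}\},\ \{d_b,f_2\}. \qedhere
  \]
\end{proof}

\subsection{Analysis}

Suppose that for each end~$g$ exactly one of $e_g,l_g$ runs in an auxiliary row.
We call the end \emph{on} if this job is~$e_g$, and \emph{off} otherwise.
For $0\le k\le N$, the number of jobs of stage~$g$ and position at most~$k$
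that remain for the main rows is then $c_gk-\Delta_g(k)$, where
\[
  \Delta_g(k)=
  \begin{cases}
    +1 & \text{if $g$ is a positive end that is on, and $k=k_g$,}\\
    -1 & \text{if $g$ is a negative end that is off, and $k=k_g$,}\\
    -1 & \text{if $g=G$ and $k$ is the position of a clause,}\\
    \phantom{+}0 & \text{otherwise.}
  \end{cases}
\]

\begin{proof}[Proof of Theorem~\ref{thm:hardness}]
  Membership in NP is clear, and the instance has polynomial size.
  We show that makespan~$T$ is achievable if and only if the formula is satisfiable.

  Consider a schedule of makespan at most~$T$.
  By Lemma~\ref{lem:tight}, the jobs of position at most~$k$
  that run in main rows use only the first $k$ blocks of these rows.
  Their weight is thus at most $T$ times the weight of those machines,
  which is $k\sum_g c_g2^{-g}$ by~\eqref{eq:balance}. Hence
  \begin{equation}
    \label{eq:position}
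    \sum_{g}2^{-g}\Delta_g(k)\ge0\qquad\text{for every position $k$.}
  \end{equation}

  Make a literal true if the end of its variable's switch at this literal is on.
  By Lemma~\ref{lem:switch} this is consistent,
  and we set the remaining variables arbitrarily.
  At the position of a clause the sum in~\eqref{eq:position} has a negative term,
  so some end at this clause is on.
  The other end of that switch is off.
  It contributes a negative term at the position of a literal of the clause.
  The only positive end at that position belongs to the switch of the variable,
  so by~\eqref{eq:position} it is on. Thus the clause is satisfied.

  Conversely, take a satisfying assignment.
  In the switch of a variable, turn on the end at the true literal.
  In the switch of an occurrence, turn on the end at the clause
  if the literal is true, and the end at the literal otherwise.
  Turn off all other ends and fill the auxiliary rows as in Lemma~\ref{lem:switch}.

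  For $0\le g\le G$ let $\delta_g(k)=1$ if $\Delta_{g'}(k)=1$ for some $g'<g$,
  and $\delta_g(k)=0$ otherwise. Put $\delta_{-1}=\delta_{G+1}=0$. Then
  \begin{equation}
    \label{eq:delta}
    \delta_{g+1}(k)\le2\delta_g(k)+\Delta_g(k)\qquad(-1\le g\le G).
  \end{equation}
  This is immediate if $\Delta_g(k)\ge0$.
  If $\Delta_g(k)=-1$, then $k$ is a true literal, or $g=G$ and $k$ is a clause.
  In both cases an earlier positive end at~$k$ is on, so $\delta_g(k)=1$.

  In block~$k$ of~$R_g$, divide
  $1+\delta_g(k)-\delta_g(k-1)\in\{0,1,2\}$ machines into $T$ intervals of length~$1$.
  Divide each other machine into one interval of length~$2$
  and $T-2$ intervals of length~$1$.
  The first $k$ blocks of~$R_g$ then contain $k-\delta_g(k)$ long
  and $(2T-2)k+2\delta_g(k)$ short intervals.
  Stage~$g$ receives the short intervals of~$R_g$ and the long intervals of~$R_{g+1}$,
  where these rows exist.
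  By~\eqref{eq:delta}, the number of its intervals in the first $k$ blocks is
  \[
    c_gk+2\delta_g(k)-\delta_{g+1}(k)\;\ge\;c_gk-\Delta_g(k).
  \]
  A job of position~$k$ fits into each of them.
  So we can place the jobs of every stage greedily, in order of increasing position.
\end{proof}

\subsection{A Consequence for Moldable Jobs}

In the model of~\cite{FMP}, machine~$i$ has a speed~$s_i$, given in binary.
A job~$j$ occupies a set of machines simultaneously for time $t_j(\sigma)$,
where $\sigma$ is the total speed of the set.
The job is monotone if $t_j(\sigma)$ is non-increasing
and $\sigma\,t_j(\sigma)$ is non-decreasing.
We choose the speeds so that every job can be compressed to one machine at little cost.

\begin{proof}[Proof of Corollary~\ref{cor:moldable}]
  Take an ordered instance from Theorem~\ref{thm:hardness}
  with machines $1,\dots,m$, and fix an integer $R\ge2$.
  Let $s_i=R^{m-i}$ and $t_j=1/v_j$, where
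  \[
    v_j(\sigma)=\sum_{i=1}^m\Bigl(\frac1{p_{ij}}-\frac1{p_{i+1,j}}\Bigr)
    \min\Bigl(1,\frac{\sigma}{s_i}\Bigr)
  \]
  and $1/p_{m+1,j}=0$.
  The speedup~$v_j$ is concave and non-decreasing with $v_j(0)=0$,
  so the job is monotone.
  Since $v_j(s_i)\ge1/p_{ij}$,
  every schedule of the ordered instance is a moldable schedule
  of no larger makespan.

  Now let $j$ run on a set of total speed~$\sigma$ whose fastest machine is~$i$.
  Then $\sigma/s_{i'}\le1/(R-1)$ for all $i'<i$.
  The coefficients of~$v_j$ sum to at most~$1$, so
  \[
    v_j(\sigma)\le\frac1{p_{ij}}+\frac1{R-1}
    \le\Bigl(1+\frac4{R-1}\Bigr)\frac1{p_{ij}} .
  \]
  Assigning every job to its fastest machine thus gives a schedule of the ordered instance
  that is longer by a factor of at most $1+4/(R-1)$.
  It is therefore NP-hard to distinguish moldable makespan at most~$3$
  from at least $4/(1+4/(R-1))$.
  Since $R$ is arbitrary, the corollary follows.
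\end{proof}

\section{A $(\frac32+\epsilon)$-Approximation for Few Chains}
\label{sec:chains}

The tools of this section serve both algorithms,
so we state them for the guarantee $1+\alpha+\epsilon$
with $\alpha\in\{\frac12,\frac13\}$.
Let $\eta>0$ be such that $1/\eta$ is an integer multiple of~$6$.
A quantity is \emph{constant} if it depends only on~$\eta$.

We use dual approximation~\cite{HS87}.
Given a target makespan, scale the instance so that the target is $1-2\eta$.
We will find a schedule of makespan at most $1+\alpha+\eta$
whenever the target is achievable.
Binary search, started from a $2$-approximation~\cite{LST},
then gives the guarantee $(1+\eta)(1+\alpha+\eta)/(1-2\eta)$.
This is at most $1+\alpha+\epsilon$ for a suitable $\eta=\Theta(\epsilon)$.

\subsection{Slots and Layouts}

A \emph{slot} has a size $s\in\{\eta,\eta+\eta^2,\eta+2\eta^2,\dots,1\}$.
A slot of size $s>\eta$ holds one job of processing time at most~$s$.
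Slots of size~$\eta$ are called \emph{containers};
they are shared by jobs of processing time at most~$\eta$.
A slot is \emph{small} if its size is at most~$\alpha$, and \emph{big} otherwise.

A \emph{layout} gives each machine~$i$ a possibly fractional number $n_{is}\ge0$
of slots of each size~$s$.
The size of machine~$i$ is $\sum_s s\,n_{is}$.
The layout is \emph{sufficient} if there are $x_{ijs}\ge0$,
with $x_{ijs}=0$ whenever $p_{ij}>s$, such that
\begin{equation}
  \label{eq:lp}
  \begin{aligned}
    \textstyle\sum_{i,s}x_{ijs}&=1 &&\text{for all $j$,}\\
    \textstyle\sum_j x_{ijs}&\le n_{is} &&\text{for all $i$ and $s>\eta$,}\\
    \textstyle\sum_j p_{ij}x_{ij\eta}&\le\eta\,n_{i\eta} &&\text{for all $i$.}
  \end{aligned}
\end{equation}

\begin{lemma}
  \label{lem:layout}
  \leavevmode
  \begin{enumerate}
    \item Let $(n_{is})$ be sufficient.
      If a second layout has at least as many slots of each size
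      in every prefix of every chain, then it is sufficient too.
    \item From a sufficient integral layout whose machines have size at most~$L$,
      we can compute a schedule of makespan at most $L+\eta$ in polynomial time.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (i) For each size, the prefix condition allows us to transport
  the slots of the first layout fractionally into those of the second,
  always to the same or an earlier machine of the chain.
  Move the assigned job fractions along with them.
  No processing time increases.

  (ii) The rounding of Shmoys and Tardos~\cite[Section~2]{ST}
  turns a fractional assignment of jobs to bins into an integral one
  within its support, in polynomial time, and it has two properties.
  The number of jobs in a bin is at most the fractional number, rounded up.
  The load of a bin is at most its fractional load
  plus the largest processing time in its support.
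  Apply it to the bins $(i,s)$.
  For $s>\eta$ the bin receives at most $n_{is}$ jobs.
  For $s=\eta$ it receives load at most $\eta\,n_{i\eta}+\eta$.
\end{proof}

A \emph{configuration} is a multiset of slots of total size at most~$1$.
Let $\Conf$ be the set of configurations and $\kappa=|\Conf|$, a constant.

For the analysis, fix a \emph{reference schedule} of makespan at most $1-2\eta$.
Give each of its jobs with $p_{ij}>\eta$ a slot of its own,
by rounding $p_{ij}$ up to a multiple of~$\eta^2$.
On each machine, cover the load of the other jobs by as few containers as possible.
Each of the two steps adds at most~$\eta$ to the size of a machine.
So the resulting \emph{reference layout} is sufficient
and gives every machine a configuration.
When we move a slot in the analysis, its jobs move with it.

\subsection{Rounding with Reserve Machines}

We fix some slots in advance and let a linear program choose the rest.
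Rounding will lose one copy of each configuration per chain,
and we set aside room for these copies.

\begin{definition}
  \label{def:plan}
  A \emph{plan} gives each machine~$i$ a multiset~$F_i$ of slots
  and a \emph{budget} $\beta_i\in[0,1]$.
  For each chain, and each non-empty $C\in\Conf$ whose size is at most
  some budget in that chain, it names a \emph{reserve machine}~$h(C)$
  with $h(C)\preceq i$ for all~$i$ in the chain with $\beta_i\ge\size(C)$.
  Every machine must satisfy
  \[
    \size(F_i)+\beta_i+\sum_{C\,:\,h(C)=i}\size(C)\le1+\alpha .
  \]
  The plan is \emph{feasible} if each machine~$i$ has a probability distribution
  $(z_{iC})$ on the configurations of size at most~$\beta_i$
  such that the layout given by $F_i+\sum_C z_{iC}\,C$ is sufficient.
\end{definition}

By~\eqref{eq:lp}, feasibility is a linear program of polynomial size in $x$ and~$z$.

\begin{lemma}
  \label{lem:rounding}
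  From a feasible plan we can compute a schedule of makespan
  at most $1+\alpha+\eta$ in polynomial time.
\end{lemma}

\begin{proof}
  Solve the linear program and consider one chain.
  For each non-empty~$C$, line up the masses~$z_{iC}$ in the order of the chain
  and cut them into consecutive pieces of mass~$1$.
  Discard the last piece if it is incomplete.
  Join each piece to the machines that contribute to it.
  The masses form a fractional matching that covers all pieces,
  so some integral matching covers them too.

  Give machine~$i$ the slots~$F_i$ and the configuration of its piece, if it has one.
  This configuration has size at most~$\beta_i$.
  In every prefix of the chain, the number of machines that receive~$C$
  is at least the mass of~$C$ in the prefix, rounded down.

  Now add one copy of~$C$ to~$h(C)$, if this machine is defined.
  Every prefix in which $C$ has positive mass contains~$h(C)$.
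  So every prefix has at least as many copies of each configuration
  as in the fractional layout.
  Both parts of Lemma~\ref{lem:layout} now give the claim.
\end{proof}

With $\kappa$ additional copies of the first machine of each chain,
we could use these as reserve machines and give every original machine budget~$1$.
The same proof would then yield a PTAS.
Compression supplies the reserve without additional machines.

\subsection{Compressing a Group of Machines}

The first $H=24\kappa$ machines of a chain are its \emph{hosts};
in a shorter chain all machines are hosts.
In the reference layout each host has room for further slots of total size~$\alpha$,
and we use the room of each host at most once.

To \emph{clear} a machine that is not a host
means to move all its small slots to hosts of its chain.
This uses at most five hosts.
Indeed, pack these slots by next-fit into groups of size at most~$\alpha$.
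Two consecutive groups have total size more than $\alpha\ge\frac13$,
so six groups would have total size more than~$1$.

We allocate the hosts of a chain as follows.
\begin{itemize}
  \item $\kappa$ hosts are the reserve machines of the configurations
    of size at most~$\alpha$.
  \item $20\kappa$ hosts allow us to clear $4\kappa$ machines.
  \item Machine~$1$ and $2\kappa$ further hosts are kept for Section~\ref{sec:ordered}.
\end{itemize}

A machine that is not a host is \emph{loose} if it has no big slot,
or exactly one big slot and this slot has size at most $(1+\alpha)/2$.

\begin{lemma}[Compression]
  \label{lem:compression}
  Consider $2\kappa$ loose machines of size at most~$1$ in one chain
  of a sufficient integral layout.
  By clearing them and moving slots among them,
  we can make $\kappa$ of them empty,
  while the others have size at most $1+\alpha$.
  The layout remains sufficient.
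\end{lemma}

\begin{proof}
  Clear the machines and group them into pairs.
  In each pair, move the remaining slot of the later machine, if any,
  to the earlier one.
  The earlier machine then has at most two slots,
  each of size at most $(1+\alpha)/2$.
  All slots have moved forward in the chain,
  so Lemma~\ref{lem:layout}(i) applies.
\end{proof}

All our plans have the same form.
In each chain there is a machine~$r$, the \emph{cut},
and a set~$X$ of constantly many \emph{exceptional} machines up to~$r$
that includes the hosts.
Exceptional machines have budget~$0$, and all reserve machines are exceptional.
Machines behind the cut have $F_i=\emptyset$ and $\beta_i=1$.
The remaining machines are called \emph{regular} and have budgets at most~$\alpha$.

The hosts are therefore valid reserve machines
for the configurations of size at most~$\alpha$.
Larger configurations need a reserve only if there are machines behind the cut,
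and then any $\kappa$ empty exceptional machines will do.

\subsection{Analysis}

\begin{proof}[Proof of Theorem~\ref{thm:chains}]
  Let $\alpha=\frac12$.
  We enumerate, for every chain, the cut, a set~$X$ of at most $26\kappa$ machines,
  the multisets~$F_i$ for $i\in X$, and the reserve machines.
  Every regular machine gets one slot of size~$1$ and budget~$\frac12$.
  For fixed $w$ and~$\eta$ these are polynomially many candidates.
  If one of them is a feasible plan, we apply Lemma~\ref{lem:rounding}.

  It remains to find a feasible candidate, starting from the reference layout.
  In each chain let the cut be the $2\kappa$-th loose machine,
  or the last machine if there are fewer loose machines.
  Let $X$ consist of the hosts and the loose machines up to the cut.
  If there are $2\kappa$ of the latter,
  apply Lemma~\ref{lem:compression} to them,
  and use the empty machines as reserve machines
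  for the configurations of size more than~$\frac12$.
  For $i\in X$ let $F_i$ be the resulting multiset of slots.

  A regular machine is not loose, so it has exactly one big slot.
  We enlarge this slot to size~$1$.
  Its other slots have total size less than~$\frac14$
  and form a configuration within its budget.
  A machine behind the cut keeps its reference configuration.
  This is a sufficient layout, so the plan is feasible.
\end{proof}

\section{A $(\frac43+\epsilon)$-Approximation for Ordered Machines}
\label{sec:ordered}

From now on $\alpha=\frac13$, and the machines $1,\dots,m$ form one chain.
If $m\le H$, we make all machines exceptional and enumerate their configurations.
So assume $m>H$.

A machine of the reference layout may now have two big slots,
and in general neither of them fits into the room of another machine.
We first show that two shapes suffice for the regular machines.
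We then show how to choose between these shapes without enumeration.

\subsection{Finding More Compressible Machines}
\label{sec:structure}

Let $\lambda_i$ be the total size of the small slots of machine~$i$
in the reference layout.
For $i>H$, let $\rho_i$ be the largest value~$v$
such that at least $4\kappa$ machines~$i'$ with $H<i'<i$ have $\lambda_{i'}=v$.
If there is no such value, let $\rho_i=0$.
The sequence~$\rho_i$ is non-decreasing,
and it takes only constantly many values, all multiples of~$\eta^2$.

Call a job~$j$ \emph{cheap} if $p_{Hj}\le\frac13$ or $p_{1j}\le\eta/(2\kappa)$.
Call a machine $i>H$ \emph{compressible} if, in the reference layout,
\begin{enumerate}
  \item it is loose, or
  \item one of its big slots holds a cheap job, or
  \item it has two big slots, and the smaller one has size at most $\frac13+\rho_i$.
\end{enumerate}
Let the cut~$r$ be the $2\kappa$-th compressible machine,
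or $r=m$ if there are fewer.
Let $X$ consist of the following machines, as far as they lie in $\{1,\dots,r\}$:
the hosts, the compressible machines,
and for each value~$v$ the first $4\kappa$ machines $i>H$ with $\lambda_i=v$.
The size of~$X$ is bounded by a constant.

\begin{lemma}
  \label{lem:free}
  If there are $2\kappa$ compressible machines,
  then we can rearrange the slots and jobs on~$X$
  so that $\kappa$ machines of~$X$ become empty
  and every machine has size at most~$\frac43$.
  The layout remains sufficient,
  and the hosts that serve as reserve machines are unchanged.
\end{lemma}

\begin{proof}
  We make each of the first $2\kappa$ compressible machines loose.
  A machine has at most two big slots,
  and if it has two, both are smaller than~$\frac23$.
  It is therefore enough to remove one big slot from each machine that is not yet loose.

  In case~(ii) we delete the slot of the cheap job~$j$.
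  If $p_{Hj}\le\frac13$, we give $j$ a new slot of size~$\frac13$
  on one of the $2\kappa$ hosts kept for this section.
  Otherwise $j$ goes into one additional container on machine~$1$,
  which has room for $2\kappa$ such jobs.

  In case~(iii) we have $\rho_i>0$, because a big slot is larger than~$\frac13$.
  So $X$ contains $4\kappa$ machines~$i'$ with $H<i'<i$ and $\lambda_{i'}=\rho_i$.
  At most $2\kappa$ of them are compressible,
  and fewer than $2\kappa$ have been chosen in earlier steps.
  Choose one of the others and clear it.
  Its size is now at most $1-\rho_i$.
  Move the smaller big slot of~$i$ to it, which raises its size to at most~$\frac43$.

  Finally apply Lemma~\ref{lem:compression}.
  In total we have cleared at most $4\kappa$ machines.
\end{proof}

Put $\mu_i=\frac23-\rho_i$. This sequence is non-increasing.

\begin{lemma}
  \label{lem:regular}
  Every regular machine~$i$ satisfies $\lambda_i\le\rho_i<\frac13$.
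  In the reference layout it has either one big slot,
  or two big slots of size less than~$\mu_i$ each.
  None of its big slots holds a cheap job.
\end{lemma}

\begin{proof}
  Since $i\notin X$, there are $4\kappa$ machines between $H$ and~$i$
  with the same value~$\lambda_i$. Hence $\lambda_i\le\rho_i$.
  A machine $i'>H$ with $\lambda_{i'}\ge\frac13$ is loose,
  because its big slots have total size at most~$\frac23$.
  At most $2\kappa$ machines up to the cut are loose, so $\rho_i<\frac13$.

  The other claims hold because $i$ is not compressible.
  In particular, if $i$ has two big slots,
  then both are larger than $\frac13+\rho_i$,
  and so both are smaller than $\frac23-\rho_i$.
\end{proof}

We give each regular machine~$i$ the budget~$\rho_i$ and one of two shapes.
It is \emph{single} if $F_i$ is one slot of size~$1$,
and \emph{double} if $F_i$ consists of two slots of size~$\mu_i$.
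In both cases $\size(F_i)+\rho_i\le\frac43$.
The small slots of~$i$ fit into the budget whichever shape we choose.

For the exceptional machines we take the slots from Lemma~\ref{lem:free} if it applies,
and we use its empty machines as reserve machines
for the configurations of size more than~$\frac13$.
If it does not apply, then $r=m$,
and the exceptional machines keep their reference slots.

Let $J^*$ be the set of jobs that occupy big slots of regular machines
in the reference layout.
Every other job has a place that does not depend on the shapes.
So \emph{the plan is feasible for every choice of shapes
whose slots can hold the jobs of~$J^*$}.
By Lemma~\ref{lem:regular}, the number of big slots in the reference layout
indicates one such choice.

\subsection{Choosing the Shapes}

Let $i_1<\dots<i_\ell$ be the regular machines.
If $\ell=0$ there is nothing to choose, so let $\ell\ge1$.
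We describe a choice of shapes by the numbers $Y(0),\dots,Y(\ell)$,
where $Y(k)$ counts the double machines among $i_1,\dots,i_k$.
Let $Y^*$ be the choice indicated by the reference layout.

For a job~$j$ define
\[
  a_j=|\{k: p_{i_kj}\le\mu_{i_k}\}|,\qquad b_j=|\{k: p_{i_kj}\le1\}| .
\]
Both sets are initial segments of $\{1,\dots,\ell\}$,
because the processing times do not decrease and the sizes~$\mu_i$ do not increase.
Also $a_j\le b_j$.
Job~$j$ fits exactly into the slots of the double machines
among the first $a_j$ regular machines
and the slots of the single machines among the first~$b_j$.

A set of jobs with $\max_j a_j=a$ and $\max_j b_j=b$
can thus use exactly $2Y(a)+b-Y(b)$ slots.
By Hall's theorem, the choice~$Y$ can hold~$J^*$ if and only if
\begin{equation}
  \label{eq:hall}
  2Y(a)+b-Y(b)\;\ge\;\nu(a,b):=|\{j\in J^*: a_j\le a,\ b_j\le b\}|
\end{equation}
for all $0\le a\le b\le\ell$.

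The algorithm does not know~$J^*$, but it can determine the part that matters.
Let $Q$ be the set of jobs that are not cheap
and run on an exceptional machine in the reference schedule.
Each of them takes more than $\eta/(2\kappa)$ on every machine.
So $|Q|\le2\kappa|X|/\eta$, which is bounded by a constant.

\begin{lemma}
  \label{lem:known}
  A job~$j$ with $b_j<\ell$ belongs to~$J^*$
  if and only if it is not cheap and not in~$Q$.
\end{lemma}

\begin{proof}
  The jobs of~$J^*$ run on regular machines,
  and they are not cheap by Lemma~\ref{lem:regular}.
  Conversely, let $j\notin Q$ be a job that is not cheap and has $b_j<\ell$.
  It does not run on~$X$ in the reference schedule.
  Since $p_{i_\ell j}>1$, it does not run behind the cut either.
  So it runs on a regular machine $i>H$.
  There $p_{ij}\ge p_{Hj}>\frac13$, and hence its slot is big.
\end{proof}

Given $Q$, we can therefore compute $\nu(a,b)$ for all $b<\ell$.
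The conditions with $b=\ell$ remain unknown.
We satisfy them by using as many double machines as possible in every prefix,
while keeping their total number fixed.

\begin{lemma}
  \label{lem:shapes}
  Given $r$, $X$, the sequence $(\rho_i)$, the set~$Q$, and $y=Y^*(\ell)$,
  we can compute in polynomial time a choice of shapes that can hold~$J^*$.
\end{lemma}

\begin{proof}
  Consider the inequalities
  \begin{equation}
    \label{eq:system}
    \begin{aligned}
      Y(0)&\le0, & Y(\ell)&\le y, &&\\
      Y(k-1)&\le Y(k), & Y(k)&\le Y(k-1)+1 &&(1\le k\le\ell),\\
      && Y(b)&\le2Y(a)+b-\nu(a,b) &&(0\le a\le b<\ell).
    \end{aligned}
  \end{equation}
  Each has the form $Y(k)\le\varphi(Y)$ with $\varphi$ non-decreasing,
  and $Y^*$ satisfies all of them.
  Start with $Y(k)=k$ for all~$k$, so that $Y\ge Y^*$.
  While some inequality is violated,
  decrease the variable on its left-hand side by one.
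  A violated inequality gives
  \[
    Y(k)>\varphi(Y)\ge\varphi(Y^*)\ge Y^*(k),
  \]
  so the invariant $Y\ge Y^*$ is preserved.

  After at most $\ell^2$ steps we reach a solution $Y\ge Y^*$ of~\eqref{eq:system}.
  It has $Y(0)=0$ and $Y(\ell)=y$, and its increments are $0$ or~$1$,
  so it is a choice of shapes.
  It satisfies~\eqref{eq:hall} for $b<\ell$ by construction.
  For $b=\ell$ we have
  \[
    2Y(a)+\ell-Y(\ell)\;\ge\;2Y^*(a)+\ell-Y^*(\ell)\;\ge\;\nu(a,\ell). \qedhere
  \]
\end{proof}

\subsection{Putting it Together}

Algorithm~\ref{alg:ordered} tries all values of the data used above.

\begin{algorithm}
  \KwIn{an ordered instance with $m>H$, scaled to the target makespan $1-2\eta$}
  \ForEach{choice of $r$, $X$, $(F_i)_{i\in X}$, $h$, $(\rho_i)$, $Q$, and $y$}{
    Run the procedure of Lemma~\ref{lem:shapes};
      skip this choice if a variable becomes negative\;
    Give each regular machine~$i$ the computed shape and the budget~$\rho_i$\;
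    Give the machines of~$X$ budget~$0$ and the machines behind~$r$ budget~$1$\;
    \If{this is a feasible plan}{
      \Return{the schedule of Lemma~\ref{lem:rounding}}\;
    }
  }
  \textbf{reject} the target\;
  \caption{Dual approximation for ordered unrelated machines}
  \label{alg:ordered}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:ordered}]
  The sets $X$ and~$Q$ have constant size.
  Once $X$ is fixed, there are constantly many choices
  for $(F_i)_{i\in X}$ and for the reserve machines~$h$.
  On the regular machines, $(\rho_i)$ is a non-decreasing sequence
  of multiples of~$\eta^2$ in $[0,\frac13)$,
  so it is determined by constantly many breakpoints.
  The numbers $r$ and~$y$ are at most~$m$.
  Hence the loop has $(n+m)^{O_\eta(1)}$ iterations, each of polynomial time.

  By Lemma~\ref{lem:rounding}, any schedule that is returned
  has makespan at most $\frac43+\eta$.
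  If the target is achievable,
  then one iteration uses the data derived from the reference schedule.
  In this iteration Lemma~\ref{lem:shapes} yields shapes that can hold~$J^*$,
  and by Section~\ref{sec:structure} the resulting plan is feasible.
  So the algorithm does not reject an achievable target,
  and binary search completes the proof.
\end{proof}

\section*{Conclusion}

We have shown that the approximation threshold of makespan scheduling
is $\frac43$ on ordered unrelated machines
and $\frac32$ for every constant width of at least two.
In both algorithms, compression frees a constant number of machines,
and these absorb all rounding errors behind them.

Our running times are polynomial only for fixed $\epsilon$ and~$w$,
and their exponents are large.
We leave open whether the guarantees $\frac43$ and $\frac32$
can be reached exactly or by practical algorithms.
For monotone moldable jobs on machines of different speeds
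we have proved only a lower bound,
and their threshold remains to be determined.

\begin{thebibliography}{99}

\bibitem{BKTW}
A.~Bhaskara, R.~Krishnaswamy, K.~Talwar, and U.~Wieder.
Minimum makespan scheduling with low rank processing times.
In \emph{Proc.\ SODA}, 2013.

\bibitem{Braun}
T.~D. Braun et al.
A comparison of eleven static heuristics for mapping a class of independent tasks
onto heterogeneous distributed computing systems.
\emph{J. Parallel Distrib. Comput.}, 61, 2001.

\bibitem{EKS}
T.~Ebenlendr, M.~Kr\v{c}\'al, and J.~Sgall.
Graph balancing: a special case of scheduling unrelated parallel machines.
\emph{Algorithmica}, 68, 2014.

\bibitem{EL}
L.~Epstein and A.~Levin.
Scheduling with processing set restrictions: PTAS results for several variants.
\emph{Int. J. Production Economics}, 133, 2011.

\bibitem{FMP}
D.~Fotakis, J.~Matuschke, and O.~Papadigenopoulos.
Malleable scheduling beyond identical machines.
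In \emph{Proc.\ APPROX}, 2019. arXiv:1903.11016.

\bibitem{HKT}
A.~Hassidim, H.~Kaplan, and O.~Tuval.
Joint cache partition and job assignment on multi-core processors.
arXiv:1210.4053, 2012.

\bibitem{HN}
D.~S. Hochbaum and J.~Naor.
Simple and fast algorithms for linear and integer programs
with two variables per inequality.
\emph{SIAM J. Comput.}, 23, 1994.

\bibitem{HS87}
D.~S. Hochbaum and D.~B. Shmoys.
Using dual approximation algorithms for scheduling problems:
theoretical and practical results.
\emph{J. ACM}, 34, 1987.

\bibitem{HS88}
D.~S. Hochbaum and D.~B. Shmoys.
A polynomial approximation scheme for scheduling on uniform processors:
using the dual approximation approach.
\emph{SIAM J. Comput.}, 17, 1988.

\bibitem{JL}
K.~Jansen and F.~Land.
Scheduling monotone moldable jobs in linear time.
In \emph{Proc.\ IPDPS}, 2018. arXiv:1711.00103.

\bibitem{JM}
K.~Jansen and M.~Maack.
An EPTAS for scheduling on unrelated machines of few different types.
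\emph{Algorithmica}, 81, 2019. arXiv:1701.03263.

\bibitem{LST}
J.~K. Lenstra, D.~B. Shmoys, and \'E.~Tardos.
Approximation algorithms for scheduling unrelated parallel machines.
\emph{Math. Program.}, 46:259--271, 1990.

\bibitem{MPR}
M.~Maack, S.~Pukrop, and A.~Rodriguez Rasmussen.
(In-)approximability results for interval, resource restricted, and low rank scheduling.
arXiv:2203.06171, 2022.

\bibitem{MRT}
G.~Mouni\'e, C.~Rapine, and D.~Trystram.
A $\frac32$-approximation algorithm for scheduling independent monotonic malleable tasks.
\emph{SIAM J. Comput.}, 37, 2007.

\bibitem{OLL}
J.~Ou, J.~Y.-T. Leung, and C.-L. Li.
Scheduling parallel machines with inclusive processing set restrictions.
\emph{Naval Research Logistics}, 55, 2008.

\bibitem{ST}
D.~B. Shmoys and \'E.~Tardos.
An approximation algorithm for the generalized assignment problem.
\emph{Math. Program.}, 62:461--474, 1993.

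\end{thebibliography}

\end{document}
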